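# When are subelliptic wave equations never observable? A counterexample and the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Letrouit asserts that a subelliptic wave equation is never exactly observable if the interior of the unobserved region contains a point where a bracket leaves the distribution. We show that this is false as stated, and we prove a sharp replacement. For generic systems of $m$ vector fields in dimension $n>m$, the assertion holds if and only if $n-m\ge\rho(m-1)$, where $\rho$ is the Radon–Hurwitz number. In that range we strengthen it: a measurable set observes the equation only if it has full measure. Under the original hypothesis alone, observation from outside a ball of radius $r$ takes time at least $c\sqrt r$, and this order is optimal.

## 1. Introduction

### 1.1 Setting and previous results

Let $M$ be a compact connected $n$-manifold with nonempty boundary, interior $M^\circ$ and smooth volume $\mu$. Let $X=(X_1,\dots,X_m)$ be smooth vector fields satisfying Hörmander's condition. Let $P=\sum X_j^*X_j$, with Dirichlet conditions. Then $P$ is positive, has compact resolvent, and its eigenfunctions are smooth in $M^\circ$.

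Solutions of $\Box u:=\partial_t^2u+Pu=0$ conserve the energy $E(u)=\|u_t\|^2+\|Xu\|^2$. A measurable set $\omega$ *observes in time $T$* if, for some $c_0>0$ and all finite-energy solutions,
$$\int_0^T\!\!\int_\omega|u_t|^2\,d\mu\,dt\ge c_0E(u).\tag{1}$$
An eigenfunction expansion shows that sets of full measure observe in every time $T>0$.

For elliptic $P$, inequality (1) is essentially equivalent to the geometric control condition [BLR]. For subelliptic $P$, the most general statement I know is the main theorem of Letrouit [L]. It asserts that (1) fails for every $T$ if the interior of $M\setminus\omega$ contains a point $q$ such that
$$[X_i,X_j](q)\notin\operatorname{span}(X_1(q),\dots,X_m(q))\quad\text{for some }i,j.\tag{L}$$
The argument places Gaussian beams on spiralling geodesics. For three-dimensional contact structures, such geodesics were described precisely by Colin de Verdière, Hillairet and Trélat [CHT]. Finer results, mainly on Schrödinger equations, are known for Grushin and Heisenberg-type models [BS, LS, FL]. I know of no earlier correction to [L].

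### 1.2 New results

**Theorem A (counterexample).** On $M=[1,2]_s\times(\mathbb R/2\pi\mathbb Z)^3_{\theta,x,y}$ with Lebesgue measure, let
$$X_1=\partial_s,\qquad X_2=s^{-1}\partial_\theta,\qquad X_3=s^{-1}(\cos\theta\,\partial_x+\sin\theta\,\partial_y).$$
Then (L) holds at every point. Nevertheless, every neighbourhood of $\partial M$ observes in every time $T>2\pi\sqrt5$.

The correct criterion involves brackets of length three. For $a\in\mathbb R^m$ put $X_a=\sum a_jX_j$ and $h_a(x,\xi)=\xi(X_a(x))$. Let $H_a$ be the Hamiltonian vector field of $h_a$. Write $h=(h_1,\dots,h_m)$ and $\Sigma=\{h=0\}\subset T^*M\setminus0$, with fibres $\Sigma_q$.

The *Goh matrix* at a covector $\ell$ is the skew matrix defined by
$$G_\ell a\cdot b=\ell([X_a,X_b]),\qquad\text{so that}\qquad H_ah=Ga.$$
Condition (L) says that $G_\ell\neq0$ for some $\ell\in\Sigma_q$.

Put $K_\ell=\ker G_\ell$. Call $\nu>0$ a *frequency* if $V_\nu=\ker(G_\ell^2+\nu^2)\ne0$. For $\ell\in\Sigma$, $z\in K_\ell$ and $w=\sum w_\nu\in K_\ell^\perp=\bigoplus V_\nu$, define
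$$F_\ell(z,w)=\sum_\nu\frac1{2\nu}\,\ell\big([[X_{w_\nu},X_{w_\nu'}],X_z]\big),\qquad w_\nu'=\nu^{-1}G_\ell w_\nu.\tag{2}$$
This is linear in $z$, quadratic in $w$, and invariant under $w\mapsto e^{sG_\ell}w$. Also $F_{-\ell}=F_\ell$. It is the mean acceleration, in the direction $X_z$, of a tightly spiralling geodesic. The idea comes from the magnetic mirror force of plasma physics [N].

**Definition.** A covector $\ell\in\Sigma_q$ is *balanced* if there are distinct frequencies $\nu_1,\dots,\nu_p$, $p\ge1$, and numbers $I_j>0$ with $\sum I_j=1$, such that:

- **(B1)** no frequency of $G_\ell$ equals $\nu_i\pm\nu_j$ with $1\le i,j\le p$;
- **(B2)** $F_\ell(z,w)=0$ for all $z\in K_\ell$ and all $w$ in
$$\Gamma=\{w_1+\dots+w_p:\ w_j\in V_{\nu_j},\ |w_j|^2=I_j\}.$$

We then also call $q$ balanced. The largest frequency, taken alone, always satisfies (B1). In particular, $\ell$ is balanced whenever $G_\ell$ is invertible.

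**Definition.** The point $q$ is an *escape point* if:

- $m<n$ and the $X_j(q)$ are linearly independent;
- the rank of $G$ is nonzero and locally constant on $\Sigma$ near $\Sigma_q$;
- for each $\ell\in\Sigma_q$ there is $z\in K_\ell$ such that $F_\ell(z,\cdot)$ is positive definite on $K_\ell^\perp$.

For $q\in M^\circ$, let $U_r$ be the ball of radius $r$ in a chart centred at $q$. Let $T_q(r)\in[0,\infty]$ be the infimum of the times in which $M\setminus\overline{U_r}$ observes.

**Theorem B (local criterion).** For all small $r$:

- (a) If (L) holds at $q$, then $T_q(r)\ge c\sqrt r$.
- (b) If $q$ is an escape point, then $c\sqrt r\le T_q(r)\le C\sqrt r$.
- (c) If $q$ is balanced, then $T_q(r)=\infty$. If moreover the $X_j(q)$ are independent, then no measurable $\omega$ with $\liminf_{r\to0}r^{-n}\mu(\omega\cap U_r)=0$ observes in any time.

For $N=2^{4a+b}\cdot(\text{odd})$ with $0\le b\le3$, the Radon–Hurwitz number is $\rho(N)=8a+2^b$. We give $m$-tuples of vector fields the $C^\infty$ topology. For $m\ge2$, the Hörmander tuples form an open dense set [Lo].

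**Theorem C (sharp threshold).** Let $2\le m<n$.

- (a) There is a nonzero polynomial $\mathcal P$ on 2-jets such that, if $\mathcal P(j_q^2X)\ne0$ in some chart, then $q$ is balanced or is an escape point.
- (b) Suppose $n-m\ge\rho(m-1)$. For a residual set of tuples $X$, a measurable set $\omega$ observes in some time if and only if $\mu(M\setminus\omega)=0$.
- (c) Suppose $n-m<\rho(m-1)$, and let $q\in M^\circ$. For a nonempty open set of Hörmander tuples, (L) holds at $q$ and the complement of a small ball about $q$ observes in finite time.

The first thresholds are:

| $m$ | even | $3 \bmod 4$ | $5\bmod 8$ | $9\bmod 16$ |
|---|---|---|---|---|
| (b) applies when $n-m\ge$ | 1 | 2 | 4 | 8 |

In several classes no genericity is needed. Write $\mathcal D=\operatorname{span}(X_1,\dots,X_m)$.

**Corollary D.** Only sets of full measure observe in each of the following cases:

1. $m=2$ and $n\ge3$;
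2. $\mathcal D$ is a contact distribution, in any dimension;
3. $\mathcal D$ has rank 3 and $\dim(\mathcal D+[\mathcal D,\mathcal D])\ge5$ almost everywhere.

At points that are neither balanced nor escape points, I do not decide whether $T_q(r)$ is finite.

### 1.3 Averaging

We use two elementary facts. First, let $e^{s\mathcal L}$ be a bounded group on a finite-dimensional space. Then the mean $\bar f=\lim_{S\to\infty}S^{-1}\int_0^Se^{s\mathcal L}f\,ds$ exists, and
$$f-\bar f\in\operatorname{Ran}\mathcal L.\tag{3}$$
Second, if $b$ is a quadratic form on $K_\ell^\perp$, then the mean of $b(e^{sG_\ell}w)$ is
$$\tfrac12\sum_\nu\big(b(w_\nu)+b(w_\nu')\big).\tag{4}$$

## 2. The counterexample

The next lemma is a local version of the resolvent method of [BZ, M], combined with the compactness argument of [BLR].

**Lemma 1.** Let $U\subset M^\circ$ be open. Suppose that no eigenfunction of $P$ belongs to $C_c^\infty(U)$, and that
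$$\lambda\|v\|\le\tau\|(P-\lambda^2)v\|+C\|v\|\qquad(\lambda\ge0,\ v\in C_c^\infty(U)).\tag{5}$$
Then for every compact $S\subset U$, the set $\omega=M\setminus S$ observes in every time $T>2\pi\tau$.

*Proof.* Since $T>2\pi\tau$, there is a real $\theta\in C_c^\infty(0,T)$ with $2\tau\|\theta'\|_{L^2}<\|\theta\|_{L^2}$. Choose $\chi\in C_c^\infty(U;[0,1])$ equal to 1 near $S$. Choose a real $\psi\in C_c^\infty(M^\circ\setminus S)$ equal to 1 on $\operatorname{supp}d\chi$.

Let $u$ be a finite sum of eigenmodes. In this proof, norms of functions of $(t,x)$ are taken in $L^2((0,T)\times M)$. Put $R=\|1_\omega u_t\|+\|u\|$.

Integrate the identity $\Box|u|^2=2|u_t|^2-2|Xu|^2$ against $\phi(t)^2$, for $\phi=\theta$ and $\phi=\theta'$. With conservation of energy, this gives
$$\|\phi u_t\|^2=\tfrac12E(u)\|\phi\|_{L^2(0,T)}^2+O(R^2).$$
Integrating the same identity against $\theta^2\psi^2$ gives $\|\theta\psi Xu\|\le CR$. Hence $\|\theta[P,\chi]u\|\le CR$.

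Put $v=\theta\chi u$. By (5) and Plancherel's theorem in $t$, we have $\|v_t\|\le\tau\|\Box v\|+C\|v\|$. Since
$$\Box v=2\theta'\chi u_t+\theta''\chi u+\theta[P,\chi]u,$$
we get $\|\theta u_t\|\le2\tau\|\theta'u_t\|+CR$. The choice of $\theta$ now yields
$$E(u)\le C\big(\|1_\omega u_t\|^2+\|u\|^2\big).\tag{6}$$
By density, (6) holds for all finite-energy solutions.

The map from initial data to $u\in L^2((0,T)\times M)$ is compact. So (6) shows that the space $\mathcal N_T$ of solutions with $u_t=0$ on $(0,T)\times\omega$ is finite-dimensional for every $T>2\pi\tau$. These spaces decrease with $T$. Hence $\mathcal N_{T'}=\mathcal N_{T''}$ for some $2\pi\tau<T'<T''\le T$.

This common space is invariant under small forward time translations, and therefore under the wave group. If it were nonzero, it would contain a mode $e^{i\lambda t}\varphi$ with $\lambda\neq0$. Then $\varphi$ would be an eigenfunction supported in $S$, which is excluded. Thus $\mathcal N_T=0$.

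If (1) failed, there would be solutions $u_j$ with $E(u_j)=1$ and $\|1_\omega\partial_tu_j\|\to0$. By (6) and compactness, a weak limit would be a nonzero element of $\mathcal N_T$. ∎

**Proof of Theorem A.** The bracket $[X_2,X_3]=s^{-2}(-\sin\theta\,\partial_x+\cos\theta\,\partial_y)$ completes $X_1,X_2,X_3$ to a frame. This gives Hörmander's condition and (L).

The Morawetz multiplier $A=s\partial_s+\frac12$ is skew-symmetric on $C_c^\infty(M^\circ)$, and
$$[X_j,A]=X_j\qquad(j=1,2,3).$$
Let $v\in C_c^\infty(M^\circ)$ and $g=(P-\lambda^2)v$. Then
$$\operatorname{Re}\langle g,Av\rangle=\sum_j\operatorname{Re}\langle X_jv,AX_jv+X_jv\rangle=\|Xv\|^2.$$
Also $\|Av\|^2=\|s\partial_sv\|^2-\frac14\|v\|^2\le4\|Xv\|^2$. Hence $\|Xv\|\le2\|g\|$, and $\|v\|\le\pi^{-1}\|\partial_sv\|\le\|g\|$. Therefore
$$\lambda^2\|v\|^2\le\|Xv\|^2+\|g\|\|v\|\le5\|g\|^2.$$
Apply Lemma 1 with $U=M^\circ$ and $\tau=\sqrt5$. ∎

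**Where the proof in [L] fails.** In this example, every unit-speed normal geodesic satisfies $\dot s=h_1$ and $\dot h_1=(h_2^2+h_3^2)/s$, with $|h|=1$. Hence $(s^2)''=2$. No such geodesic stays near a point for a long time, contrary to [L, §3].

The faulty step is the reduction to the nilpotent approximation in [L, §3.2]. It compares two Hamiltonian flows by Gronwall's lemma on a fixed time interval. The relevant covectors have size $1/\varepsilon$, and the comparison is not uniform in $\varepsilon$. In particular, it misses the force (2).

## 3. Geodesics near a characteristic covector

Work in a chart centred at $q$, and identify $S^*M$ with $\{|\xi|=1\}$. The Hamiltonian flow of $|h|$ is homogeneous, so it induces a flow $\Phi_t$ on $S^*M\setminus\Sigma$. Its projections to $M$ are the unit-speed normal geodesics.

Fix $\ell\in\Sigma_q$ with $|\ell|=1$ and $G_0:=G_\ell\ne0$. Fix $\nu_j$ and $I_j$ satisfying (B1), and let $\Gamma$ be the corresponding set. Use local coordinates $y$ on $S^*M$ near $\ell$. For $y\notin\Sigma$ put
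$$w=\frac h{|h|},\qquad\varepsilon=\frac{|h|}{|\xi|},\qquad\Delta(y)=|y-\ell|+\operatorname{dist}(w,\Gamma).$$
Since $h(\ell)=0$, we have $\varepsilon\le C\Delta$.

The function $\Delta$ takes arbitrarily small values. Indeed, choose $b$ with $G_0b\in\Gamma$. Then $h(e^{sH_b}\ell)=sG_0b+O(s^2)$, so $\Delta=O(s)$ at this point as $s\downarrow0$.

**Proposition 2.**

- (i) There are $t_0,C>0$ such that $|\Phi_ty-\ell|\le C(\Delta(y)+t^2)$ for $0\le t\le t_0$, whenever $\Delta(y)$ is small.
- (ii) Suppose (B2) also holds. For each $T$ there is $C_T$ such that $\Delta(\Phi_ty)\le C_T\Delta(y)$ for $0\le t\le T$, whenever $\Delta(y)$ is small enough in terms of $T$.

*Proof.* We prove the estimates for as long as $y(t)=\Phi_ty$ stays in a fixed small neighbourhood of $\ell$. The estimates then keep it there, by continuity. Write $\Delta(t)=\Delta(y(t))$.

*Equations.* The quantity $|h|$ is conserved, and
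$$\dot y=H_w(y),\qquad\dot w=\varepsilon^{-1}G(y)w,\qquad\Big|\frac d{dt}\log|\xi|\Big|\le C.\tag{7}$$
So $\dot\varepsilon=O(\varepsilon)$, and $\varepsilon(t)\le C\Delta(0)$ on bounded time intervals.

Let $\Pi_j(y)$ be the orthogonal spectral projection of $-G(y)^2$ for the cluster of eigenvalues near $\nu_j^2$. Put $\Pi_*=1-\sum_j\Pi_j$. These projections are smooth near $\ell$ and commute with $G(y)$.

Set $N_j=\Pi_j(y)w\cdot w$ and $v=\Pi_*(y)w$. Since all $I_j>0$,
$$\Delta\asymp|y-\ell|+|v|+\sum_j|N_j-I_j|.\tag{8}$$
For $a\in\mathbb R^m$, define the polynomial maps
$$L(a)=H_a(\ell),\qquad Q_j(a)=(H_a\Pi_j)(\ell)a\cdot a,\qquad Q_*(a)=(H_a\Pi_*)(\ell)a.$$
They are homogeneous of degrees 1, 3 and 2. By (7),
$$\begin{aligned}\dot y&=L(w)+O(\Delta),\\ \dot N_j&=Q_j(w)+O(\Delta),\\ \dot v&=\varepsilon^{-1}G(y)v+Q_*(w)+O(\Delta).\end{aligned}\tag{9}$$

*Means.* Let $\bar L(a)$, $\bar Q_j(a)$ and $\bar Q_*(a)$ be the means in $s$ of
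$$L(e^{sG_0}a),\qquad Q_j(e^{sG_0}a),\qquad e^{-sG_0}Q_*(e^{sG_0}a).$$
Take $a\in\Gamma$. Then $\bar L(a)=0$, because every $\nu_j$ is nonzero. By (B1), no sum $\pm\nu_i\pm\nu_k\pm\nu_l$ vanishes, so $\bar Q_j(a)=0$. Again by (B1), $\bar Q_*(a)$ has no component in any $V_\nu$.

To find its component along $z\in K_\ell$, differentiate $G\Pi_*=\Pi_*G$ along $H_a$ at $\ell$. Apply the result to the vector $b\in\bigoplus_jV_{\nu_j}$ with $G_0b=a$, and take the scalar product with $z$. Since $\Pi_*b=0$, $\Pi_*z=z$ and $G_0z=0$, this gives
$$Q_*(a)\cdot z=-(H_aG)b\cdot z=-\ell([X_a,[X_b,X_z]]).$$
Here $b=-\sum_\nu\nu^{-1}a_\nu'$. By (4) and the Jacobi identity,
$$\bar Q_*(a)\cdot z=\sum_\nu\frac1{2\nu}\ell\big([X_{a_\nu},[X_{a'_\nu},X_z]]-[X_{a'_\nu},[X_{a_\nu},X_z]]\big)=F_\ell(z,a).$$
Consequently $\bar L(w)$ and $\bar Q_j(w)$ are $O(\Delta)$ along the trajectory. Under (B2), so is $\bar Q_*(w)$.

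*Correctors.* By (3), there are polynomial maps $R$, $R_j$, $R_*$ such that
$$\begin{aligned}(L-\bar L)(a)&=dR(a)G_0a,\\ (Q_j-\bar Q_j)(a)&=dR_j(a)G_0a,\\ (Q_*-\bar Q_*)(a)&=dR_*(a)G_0a-G_0R_*(a).\end{aligned}$$
For any fixed polynomial map $f$, equation (7) gives
$$\frac d{dt}\big(\varepsilon f(w)\big)=df(w)G_0w+O(\Delta).$$
Put $\tilde y=y-\varepsilon R(w)$, $\tilde N_j=N_j-\varepsilon R_j(w)$ and $\tilde v=v-\varepsilon R_*(w)$. Then
$$\dot{\tilde y}=O(\Delta),\qquad\dot{\tilde N}_j=O(\Delta),\qquad\dot{\tilde v}=\varepsilon^{-1}G(y)\tilde v+\bar Q_*(w)+O(\Delta).\tag{10}$$

*Conclusion.* Since $G(y)$ is skew, the large term in (10) does not change $|\tilde v|$. Under (B2), formulas (8) and (10) therefore give
$$\Delta(t)\le C\Delta(0)+C\int_0^t\Delta(s)\,ds.$$
Gronwall's lemma proves (ii).

Without (B2), formulas (8) and (9) and the skewness of $G$ still give $\Delta(t)\le C(\Delta(0)+t)$. Integrating the first equation of (10) then proves (i). ∎

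## 4. Proof of Theorem B(a) and B(c)

We use the standard Gaussian beam construction [R]. It is written out for this setting in [L, §2.1 and Appendix B], independently of the faulty step.

> Let $x(t)$, $0\le t\le T$, be a unit-speed normal geodesic in a chart of $M^\circ$. There are functions $v_\lambda=\lambda^{n/4-1}a(t,x)e^{i\lambda\psi(t,x)}$, with $a(t,\cdot)$ supported near $x(t)$ and $\operatorname{Im}\psi\ge c|x-x(t)|^2$ there. As $\lambda\to\infty$, their initial energies are bounded below and $\|\Box v_\lambda\|_{L^1(0,T;L^2)}\to0$.

Let $\omega^*$ be the Borel set of points where $\omega$ has positive upper density. By Lebesgue's density theorem, it differs from $\omega$ by a null set.

**Lemma 3.** If (1) holds, then every such geodesic satisfies $\int_0^T1_{\omega^*}(x(t))\,dt\ge c_0$.

*Proof.* Let $u_\lambda$ be the exact solution with the same initial data as $v_\lambda$. By Duhamel's formula, the energy of $u_\lambda-v_\lambda$ tends to 0 uniformly on $[0,T]$. Also
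$$|\partial_tv_\lambda|^2\le C\lambda^{n/2}e^{-2c\lambda|x-x(t)|^2}.$$
So the quantity $E(u_\lambda)^{-1}\int_\omega|\partial_tu_\lambda(t)|^2d\mu$ tends to 0 whenever $x(t)\notin\omega^*$. It is always at most 1. Integrate in $t$ and use the reverse Fatou lemma. ∎

Under (L), choose $\ell\in\Sigma_q$ with $G_\ell\ne0$ and select its largest frequency. Proposition 2(i) gives a geodesic that stays in $U_r$ for time $c\sqrt r$. Lemma 3 then proves B(a).

If $\ell$ is balanced, Proposition 2(ii) gives, for every $T$, a geodesic that stays in $U_r$ for time $T$. Hence $T_q(r)=\infty$.

Now assume also that the $X_j(q)$ are independent. Then $S^*M$ has coordinates $(x,h,\eta)$ centred at $\ell$, with $\eta\in\mathbb R^{n-m-1}$. Put
$$W_\delta=U_\delta\times\Omega_\delta,\qquad\Omega_\delta=\{(h,\eta):\ 0<|h|<\delta,\ |\eta|<\delta,\ \operatorname{dist}(h/|h|,\Gamma)<\delta\}.$$
The set $\Gamma$ is a compact submanifold of the unit sphere. So the Lebesgue measure $|\Omega_\delta|$ is comparable to a fixed power of $\delta$.

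Fix $T$. By Proposition 2(ii), there is $\kappa$ such that $\Phi_t(W_\delta)\subset W_{\kappa\delta}$ for $0\le t\le T$ and small $\delta$. The homogeneous flow preserves $dx\,d\xi$, and by (7) it changes $|\xi|$ by bounded factors. Hence $\Phi_t$ distorts volume on $W_\delta$ by factors bounded independently of $\delta$.

Suppose (1) holds. Integrating Lemma 3 over initial points in $W_\delta$ gives
$$c_0|U_\delta|\,|\Omega_\delta|\le CT\,\mu(\omega\cap U_{\kappa\delta})\,|\Omega_{\kappa\delta}|.$$
Thus $\mu(\omega\cap U_{\kappa\delta})\ge c\delta^n$ for all small $\delta$. This completes the proof of B(c). ∎

## 5. Proof of Theorem B(b)

An escape point satisfies (L), so only the upper bound remains. We construct a pseudodifferential substitute for the multiplier of §2.

Choose coordinates on a small neighbourhood $O$ of $q$ in which $q=0$ and $\mu=dx$. This changes radii only by bounded factors. All symbols below are real, smooth on $T^*O\setminus0$, and positively homogeneous.

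The $dh_j$ are independent. So, by Hadamard's lemma, a symbol vanishing on $\Sigma$ is a linear combination of the $h_j$ with symbol coefficients.

Call $a=\alpha\cdot h$ *admissible* if $\alpha$ has degree 0 and $G\alpha=0$ on $\Sigma$. In that case, for $u\in\mathbb R^m$, the function
$$H_ua=(H_u\alpha)\cdot h-G\alpha\cdot u$$
vanishes on $\Sigma$. Hence there is a matrix symbol $B$ of degree 0 with
$$H_ua=u\cdot Bh.\tag{11}$$
We call $B$ a *matrix of $a$*. It is uniquely determined on $\Sigma$.

By the constant rank assumption, the orthogonal projection onto $K_\ell$ is smooth on $\Sigma$. Extend it to a symmetric matrix symbol $\Pi$ of degree 0.

**Step 1: positivity on $K^\perp$.** Fix $\ell\in\Sigma_q$ with $|\ell|=1$, and take $z$ as in the definition of an escape point. The symbol $a=\Pi z\cdot h$ is admissible, and $da=dh_z$ at $\ell$.

Differentiating (11) at $\ell$ gives $H_{u'}H_ua=u\cdot BGu'$. For $w\in V_\nu$ we have $Gw=\nu w'$ and $Gw'=-\nu w$. Therefore
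$$w\cdot Bw+w'\cdot Bw'=\nu^{-1}[H_w,H_{w'}]a=\nu^{-1}\ell([[X_w,X_{w'}],X_z])=2F_\ell(z,w).$$
By (4), the mean of the form $w\cdot Bw$ on $K_\ell^\perp$ is $F_\ell(z,w)$. By (3), there is a constant symmetric matrix $S$ with
$$w\cdot Bw+Sw\cdot G_\ell w=F_\ell(z,w)\qquad(w\in K_\ell^\perp).$$
The left side is the quadratic form, at $\ell$, of the matrix of the admissible symbol
$$a_\ell=\Pi z\cdot h+\frac{Sh\cdot h}{2|\xi|}.$$
So this matrix is positive definite on $K^\perp$ at $\ell$, and also at nearby points of $\Sigma$.

Patch finitely many $a_\ell$ with nonnegative cutoffs $\chi_\ell$ of degree 0 whose sum is 1 on $\Sigma_q$. Differentiating a cutoff adds a term $(H_w\chi_\ell)(\alpha_\ell\cdot w)$ to the quadratic form, where $a_\ell=\alpha_\ell\cdot h$. On $\Sigma$, this term vanishes for $w\in K^\perp$. We obtain an admissible symbol $a_1$ whose matrix $B_1$ is positive definite on $K_\ell^\perp$ for every $\ell\in\Sigma_q$.

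**Step 2: positivity in all directions.** Define a rectangular matrix symbol $\Theta$ of degree 0 by
$$\Theta w=(\Pi w,\ |\xi|^{-1}h\otimes w),\qquad\text{and put}\qquad\Lambda=\Theta^{\mathsf T}\Theta=\Pi^2+|\xi|^{-2}|h|^2I.$$
Choose $f:O\to\mathbb R^m$ with $f(0)=0$ and $X_if_j(0)=\delta_{ij}$. Set
$$a_2=\Theta f\cdot\Theta h=\sum_jf_j(\Lambda h)_j.$$
Each $(\Lambda h)_j$ is admissible. So $a_2$ is admissible, with a matrix $B_2=\Lambda+O(|x|)$.

Consider the compact set $\{x=0,\ |\xi|=|w|=1\}$. There $w\cdot B_2w=|\Theta w|^2\ge0$. Equality holds only if $\xi\in\Sigma_q$ and $w\in K_\xi^\perp$, and then $w\cdot B_1w>0$. Hence, for a large constant $\kappa$, the symmetric part of $B_1+\kappa B_2$ is uniformly positive definite over $x=0$. By continuity, it is so over a fixed neighbourhood of $0$.

Finally, every admissible $a=\alpha\cdot h$ can be written as
$$a=\beta\cdot\Theta h\quad\text{with $\beta$ of degree }0.\tag{12}$$
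Indeed, $a=\alpha\cdot\Pi h+(\alpha-\Pi\alpha)\cdot h$, and $\alpha-\Pi\alpha$ vanishes on $\Sigma$. For $a_2$ we have $\beta=\Theta f=O(|x|)$.

**Step 3: the commutator estimate.** We use the classical calculus with a properly supported quantization $\operatorname{Op}$. Put $D=-iX$. For $v\in C_c^\infty(U_r)$, set
$$g=(P-\lambda^2)v,\qquad Z=\|\operatorname{Op}(\Theta)Dv\|+\|v\|.$$
Constants $C$ are independent of $r$, $\lambda$ and $v$. Constants $C_r$ may depend on $r$. Since $X_1(0)\ne0$, the one-dimensional Poincaré inequality gives $\|v\|\le Cr\|Dv\|$.

Let $A$ be formally self-adjoint, with an admissible principal symbol of matrix $B$. By (11), $i[D,A]=\operatorname{Op}(B)D$ modulo operators of order 0. Hence
$$\operatorname{Re}\langle g,iAv\rangle=\operatorname{Re}\langle Dv,\operatorname{Op}(B)Dv\rangle+O(\|Dv\|\|v\|).\tag{13}$$
By (12), $\|Av\|\le CZ$.

Apply (13) to $a_1+\kappa a_2$. Gårding's inequality gives
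$$c\|Dv\|^2\le C\|g\|Z+C\|Dv\|\|v\|.$$
For small $r$ the last term is absorbed. Since $Z\le C\|Dv\|$, we obtain
$$\|Dv\|^2\le C\|g\|Z,\qquad\|v\|+\|Dv\|\le C\|g\|.\tag{14}$$
In particular, no eigenfunction belongs to $C_c^\infty(U_r)$.

**Step 4: the factor $\sqrt r$.** Let $e$ be a fixed symbol of degree 0 with $e=O(|x|)$, and let $Y$ be a fixed operator of order 1. Then
$$\|\operatorname{Op}(e)Yv\|\le Cr\|Yv\|+C_r\|v\|.$$
To see this, insert a cutoff $\chi_r\in C_c^\infty(U_{2r};[0,1])$, equal to 1 near $\overline{U_r}$, in front of $Yv$. This costs a smoothing term. Then use the standard bound
$$\|\operatorname{Op}(e)\chi_rW\|\le Cr\|W\|+C_r\|W\|_{H^{-1}},$$
which holds because the principal symbol $e\chi_r$ is $O(r)$.

Let $A_2$ be the operator associated with $a_2$. We deduce
$$\|A_2v\|\le CrZ+C_r\|v\|,$$
$$\operatorname{Re}\langle Dv,\operatorname{Op}(B_2)Dv\rangle\ge\|\operatorname{Op}(\Theta)Dv\|^2-Cr\|Dv\|^2-C_r\|Dv\|\|v\|.$$
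Insert these in (13) for $a_2$, and use (14). This gives
$$Z^2\le Cr\|g\|Z+C_r\|g\|\|v\|,\qquad\text{hence}\qquad Z\le Cr\|g\|+C_r\|v\|.$$
Using (14) once more,
$$\lambda^2\|v\|^2\le\|Dv\|^2+\|g\|\|v\|\le C\|g\|Z\le Cr\|g\|^2+C_r\|v\|^2.$$
So (5) holds on $U_r$ with $\tau=C\sqrt r$. Lemma 1, with $U=U_{2r}$ and $S=\overline{U_r}$, gives $T_q(r)\le C\sqrt r$. ∎

## 6. Proof of Theorem C

Let $\mathcal J$ be the set of 2-jets at $0\in\mathbb R^n$ of $m$-tuples that are linearly independent at $0$. The objects $\Sigma_0$, $G_\ell$ and $F_\ell$ depend only on this jet. Define two subsets of $\mathcal J$:

- $\mathcal B$ is the set of jets with a balanced covector.
- $\mathcal E$ is the set of jets such that, for every $\ell\in\Sigma_0$, the kernel $K_\ell$ is a line $\mathbb Rz$ and $F_\ell(z,\cdot)$ is definite.

A jet in $\mathcal E$ gives an escape point, because $m-1$ is then the maximal possible rank of $G$.

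**Lemma 4.** $\mathcal J\setminus\mathcal E\subset\overline{\mathcal B}$.

*Proof.* We first describe two perturbations. Given $\ell\in\Sigma_0$, choose a constant vector field $Y$ with $\ell(Y)=1$. Choose a linear map $f:\mathbb R^n\to\mathbb R^m$ with $f(X_a(0))=a$ for all $a$.

- **(P1)** For skew $\Omega$, replace each $X_b$ by $X_b+\frac12(\Omega f\cdot b)Y$. This fixes the values at 0 and changes $G_\ell$ to $G_\ell+\Omega$.
- **(P2)** For orthonormal $e,e',z\in\mathbb R^m$, replace each $X_b$ by $X_b+t(f\cdot z)(f\cdot e)(e'\cdot b)Y$. This fixes the 1-jet and changes
$$\phi(e,e',z):=\ell([[X_e,X_{e'}],X_z])$$
by $-t$.

If $m$ is even, an arbitrarily small perturbation (P1) makes $G_\ell$ invertible. Then $\ell$ is balanced.

Now let $m=2d+1$. Call a skew matrix *regular* if it has $d$ distinct frequencies, none of which is a sum of two frequencies (possibly equal). For a regular matrix, every selection of frequencies satisfies (B1). A jet outside $\mathcal E$ falls under one of two cases.

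*Case 1: for some $\ell$, $K_\ell=\mathbb Rz$ and $F_\ell(z,\cdot)$ is not definite.* The symmetric matrix of this form commutes with $G_\ell$. So $z^\perp$ is an orthogonal sum of $G_\ell$-invariant planes $L_1,\dots,L_d$ such that $F_\ell(z,w)=\sum F_j|w_j|^2$, where $w_j$ is the component in $L_j$. Since the form is not definite, $\sum I_jF_j=0$ for some $I_j\ge0$ with sum 1.

Replace $X_a$ by $X_{Sa}$, where $Sz=z$ and $S$ is multiplication by $s_j>0$ on $L_j$. The frequency of $L_j$ is multiplied by $s_j^2$. By (2), the numbers $F_j$ do not change. We can choose the $s_j$ arbitrarily close to 1 so that the new Goh matrix is regular. Selecting the planes with $I_j>0$ shows that $\ell$ is now balanced.

*Case 2: for some $\ell$, $\dim K_\ell\ge3$.* Consider $\phi$ on the positively oriented orthonormal frames of a fixed 3-dimensional subspace of $K_\ell$. This set of frames is connected. By the Jacobi identity, the sum of $\phi$ over the cyclic permutations of a frame is zero. So $\phi(e,e',z)=0$ for some frame.

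Choose an arbitrarily small $\Omega$ such that $G_\ell+\Omega$ is regular, kills $z$, and preserves $\operatorname{span}(e,e')$. This is done by perturbing separately on that plane and on $\{e,e',z\}^\perp$.

After (P1), we have $\phi(e,e',z)=O(|\Omega|)$. Applying (P2) with $t=O(|\Omega|)$ restores $\phi(e,e',z)=0$. The frequency of $\operatorname{span}(e,e')$, taken alone, now satisfies (B1) and (B2). ∎

We need two classical results.

- **Hurwitz–Radon.** There exist $\rho(N)-1$ pairwise anticommuting real $N\times N$ matrices that are skew and orthogonal.
- **Adams.** If there is a continuous odd map $S^p\to GL_N(\mathbb R)$, then $p<\rho(N)$.

For the second, such a map trivializes the sum of $N$ copies of the tautological line bundle on $\mathbb{RP}^p$. By [A, Theorem 7.4], the reduced class of that line bundle in $\widetilde{KO}(\mathbb{RP}^p)$ has order $2^\gamma$, where $\gamma=\#\{0<s\le p: s\equiv0,1,2,4\bmod8\}$. So $2^\gamma$ divides $N$, which is equivalent to $p<\rho(N)$. A similar use of Adams's theorem, for eigenvalue crossings, appears in [FRS].

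**Lemma 5.** The set $\mathcal E$ is open. It is nonempty if and only if $n-m<\rho(m-1)$.

*Proof.* For even $m$, we have $\mathcal E=\emptyset$ and $\rho(m-1)=1$. So let $m=2d+1$, and put $k=n-m$.

*Openness.* The condition $\dim K_\ell=1$ is open, and the kernel then varies smoothly. When $K_\ell=\mathbb Rz$, positivity of $F_\ell(z,\cdot)$ means that
$$\ell([[X_w,X_{G_\ell w}],X_z])>0$$
for every unit eigenvector $w\perp z$ of $G_\ell^2$. Limits of such eigenvectors are again such eigenvectors. So positivity is an open condition on the jet, $\ell$ and $z$. Compactness of the unit sphere in $\Sigma_0$ shows that $\mathcal E$ is open.

*Existence.* Suppose $k<\rho(2d)$. Take Hurwitz–Radon matrices $J_1,\dots,J_k$ of size $2d$. On $\mathbb R_s\times\mathbb R^{2d}_x\times\mathbb R^k_t$, consider the $m$ fields
$$\partial_s,\qquad e^{-s}\Big(\partial_{x_j}+\tfrac12\sum_i(J_ix)_j\,\partial_{t_i}\Big)\quad(1\le j\le2d).$$
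At the origin, let $\ell=\sum\eta_i\,dt_i\ne0$. Then $G_\ell=0\oplus\sum\eta_iJ_i$ has the single frequency $|\eta|$. Its kernel is spanned by the vector $z$ with $X_z=\partial_s$. Formula (2) gives $F_\ell(z,w)=|w|^2$. So this jet lies in $\mathcal E$.

*Obstruction.* Suppose that a jet lies in $\mathcal E$ and that $k\ge p:=\rho(2d)$. Restrict $\ell$ to the unit sphere $S^{p-1}$ of a $p$-dimensional subspace of $\Sigma_0\cup\{0\}$.

Let $z(\ell)$ be the unique unit vector in $K_\ell$ with $F_\ell(z(\ell),\cdot)>0$. It is smooth in $\ell$, by the openness argument. It is even in $\ell$, because $F_{-\ell}=F_\ell$.

Since $p\le2d$, the smooth map $z:S^{p-1}\to S^{2d}$ omits some point $z_0$. Let $R_\ell$ be the reflection in the hyperplane $(z(\ell)-z_0)^\perp$. It exchanges $z(\ell)$ and $z_0$, and it is continuous and even in $\ell$. Hence
$$\tilde G_\ell=R_\ell G_\ell R_\ell\big|_{z_0^\perp}$$
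is a continuous odd family of invertible skew maps of $z_0^\perp\cong\mathbb R^{2d}$.

Extend $\tilde G$ to $\mathbb R^p$, homogeneously of degree one. Since $\tilde G_\ell$ is skew, the map
$$(t,\ell)\mapsto tI+\tilde G_\ell$$
is a continuous odd map $S^p\to GL_{2d}(\mathbb R)$. Adams's theorem gives $p<\rho(2d)$, a contradiction. ∎

**Proof of Theorem C.**

(a) The set $\mathcal B$ is defined by a first-order formula over the reals. By the Tarski–Seidenberg theorem, it is semialgebraic. Its frontier $\overline{\mathcal B}\setminus\mathcal B$ therefore has positive codimension, and lies in the zero set of a nonzero polynomial $\mathcal P$ [BCR, §2.8].

Multiply $\mathcal P$ by an $m\times m$ minor of $(X_1(0),\dots,X_m(0))$. By Lemma 4, every jet with $\mathcal P\ne0$ now lies in $\mathcal B\cup\mathcal E$.

(b) Cover $M^\circ$ by countably many compact coordinate boxes $S_i\subset M^\circ$. Let $\mathcal O_{i,N}$ be the set of tuples with
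$$\mu\{x\in S_i:\mathcal P(j_x^2X)=0\}<1/N.$$
This set is open. Indeed, for small $\delta$ the same strict inequality holds for $\{x\in S_i:|\mathcal P(j^2_xX)|\le\delta\}$.

It is also dense. Add to $X$ a tuple $Y$ of polynomial fields of degree at most 2, cut off outside a neighbourhood of $S_i$. For each $x\in S_i$, the map $Y\mapsto j_x^2(X+Y)$ is an affine bijection. By Fubini's theorem, for almost every $Y$ the zero set in $S_i$ is null.

So, for a residual set of Hörmander tuples, the jet at almost every point lies in $\mathcal B\cup\mathcal E$. By Lemma 5, $\mathcal E$ is empty. If $\mu(M\setminus\omega)>0$, we can therefore choose a density point of $M\setminus\omega$ whose jet lies in $\mathcal B$. Theorem B(c) shows that $\omega$ does not observe in any time.

(c) By Lemma 5, the condition $j_q^2X\in\mathcal E$ defines a nonempty open set of tuples. It meets the open dense set of Hörmander tuples. Apply Theorem B(b). ∎

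## 7. Proof of Corollary D

By Theorem B(c) and the density theorem, it suffices to show that almost every point is balanced, with independent fields. The operator $P$ depends only on $|h|^2$ and $\mu$, and the proof of B(c) uses the fields only near $q$. So where $\mathcal D$ has constant rank, we may replace $X$ locally by an orthonormal frame.

*Case 1.* A smooth function vanishes to infinite order at each density point of its zero set.

Suppose $X_1\wedge X_2$ vanished to infinite order at a point. One of the two fields is nonzero there. Up to flat errors, all brackets would be multiples of that field, contradicting Hörmander's condition. So $X_1$ and $X_2$ are independent almost everywhere.

At a point of independence, suppose $X_1\wedge X_2\wedge[X_1,X_2]$ vanished to infinite order. Then all brackets would lie in the plane $\mathcal D$ at that point, which is impossible for $n\ge3$. So (L) holds almost everywhere. A nonzero skew $2\times2$ matrix is invertible, so these points are balanced.

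*Case 2.* In an orthonormal frame of a contact distribution, $G_\ell$ is invertible for every $\ell\in\Sigma$.

*Case 3.* In an orthonormal frame, write $G_\ell w=b(\ell)\times w$, with $b$ linear in $\ell$. At almost every $q$, the map $b$ is injective on some plane in $\Sigma_q\cup\{0\}$.

On the unit circle of that plane, consider $F_\ell(b(\ell),w)$ for a unit vector $w\perp b(\ell)$. This number does not depend on the choice of $w$. It is continuous and odd in $\ell$, so it vanishes at some $\ell$. That covector has a single frequency, and it is balanced. ∎
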